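\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An exact frequency criterion for compound cocycles generated by delay equations}
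\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear delay equations whose time-dependent feedback matrix ranges over a compact set, and their compound cocycles on exterior powers. A theorem of Anikushin gives a frequency inequality sufficient for uniform exponential stability of these cocycles. We show that the inequality is not necessary, but that it becomes necessary and sufficient for stability under all such feedbacks when posed on a high symmetric power of the compound space. Frequency inequalities therefore determine the worst-case volume growth and Lyapunov dimension exactly. We also settle the conjecture that the norm of the transfer operator is asymptotically almost periodic: it holds for discrete and distributed delays, in every dimension and order, and fails for general delay measures.
\end{abstract}

\tableofcontents

\section{Introduction}

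\subsection{Brief introduction}
Dimension estimates for attractors and the generalized Bendixson criterion \cite{ABen} are usually applied by showing that the linearized system contracts $m$-volumes uniformly. For a delay equation in feedback form, the linearization reads
\begin{equation}\label{eq:main}
\dot x(t)=\widetilde A x_t+\widetilde B F(t)Cx_t,\qquad x_t(\theta)=x(t+\theta),\quad\theta\in[-\tau,0],
\end{equation}
where $F(t)$ is the derivative of the nonlinearity along a trajectory. Often all that is known about $F$ is a compact set $\KK$ containing its values. The solution operators act in a Hilbert space $\HH$, and their exterior powers form the \emph{compound cocycle} $\Xi_m$ in $\HH^{\wedge m}$. The best bound that this information allows is $\lambda_m$, the largest exponential growth rate of $\Xi_m$ over all $\KK$-valued functions $F$.

Anikushin \cite[Theorem 6.2]{A} bounds $\lambda_m$ by means of a frequency inequality for the stationary part of the compound system. We show that this bound can be strictly larger than $\lambda_m$, and we remove the loss. The same inequality, written on $\Sym^N(\HH^{\wedge m})$, gives bounds that converge to $\lambda_m$ as $N\to\infty$. This is our main result, Theorem \ref{th:main}.

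\subsection{Historical perspective: absolute stability and polynomial Lyapunov functionals}
Compound cocycles of delay equations were studied by Mallet-Paret and Nussbaum \cite{MPN} for scalar equations with monotone feedback. The frequency approach for general systems is due to \cite{A} and is based on the frequency theorem of \cite{AFreq}. Anikushin and Romanov \cite{AR1,AR2} turned it into a numerical test of global stability. These conditions are all sufficient ones, and each yields a quadratic Lyapunov functional on $\HH^{\wedge m}$ that does not depend on $F$. Metrics that compute the exponent exactly are constructed in \cite{AVar}, but they depend on the point of the driving system.

For ordinary differential equations and $m=1$, the question is the classical problem of absolute stability. Barkin and Zelentsovskii \cite{BZ} sharpened frequency criteria by passing to powers of the state vector, and we borrow this idea. Stable families have polynomial Lyapunov functions \cite{MP,MBC}, even with sum of squares certificates \cite{AP}, although the degree cannot be bounded \cite{MBC}. In discrete time, tensor powers give convergent bounds for the joint spectral radius \cite{BN,PJ}.

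A frequency inequality requires more than a polynomial Lyapunov function. A single quadratic form has to decrease on the whole symmetric power, and not only on the vectors $x^{\otimes N}$. This hierarchy of conditions was studied for matrices in \cite{AKCF}. A converse is stated in Theorem 4 there, but its proof infers negativity on the whole power from negativity on the vectors $x^{\otimes N}$, and we do not use it. The infinite-dimensional converse Lyapunov theorems known to us, such as \cite{HS,HMS}, give neither polynomial functionals nor frequency conditions.

\subsection{Contribution of the present work}
Let $\lambda_m^{(N)}$ be the best bound for $\lambda_m$ given by a frequency inequality on $\Sym^N(\HH^{\wedge m})$. The theorem of \cite{A}, with any quadratic constraint, gives at best $\lambda_m\le\lambda_m^{(1)}$. We prove that
\[
\lambda_m=\inf_N\lambda_m^{(N)}=\lim_{N\to\infty}\lambda_m^{(N)},
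\]
with no assumptions on $\widetilde A$, $\widetilde B$ and $C$ beyond those of \cite{A}. The result extends to volumes of fractional order (Corollary \ref{cor:dim}). For every $m$, no fixed $N$ suffices for all systems (Proposition \ref{pr:strict}).

The proof has three steps. First, we realize \eqref{eq:main} as a quotient of a system in which a finite-dimensional block is coupled to a rapidly decaying one. The compound of this system has an almost optimal Lyapunov norm that is Hilbertian except on a finite-dimensional summand. Second, we use this norm as a weight for a space of holomorphic polynomials. This gives an inner product on each symmetric power, with a loss in the exponent that is independent of $N$. Third, we convert the inner product into a quadratic constraint. The last step also gives a converse to \cite[Theorem 6.2]{A} for dichotomies of any rank (Theorem \ref{th:equiv}).

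We then turn to \cite[Conjecture 7.1]{A}. It asserts that the norm of the transfer operator along a vertical line is asymptotically almost periodic, or even asymptotically constant. The latter was known for scalar equations with a single delay and $m=2$ \cite{AR1}. Theorem \ref{th:ap} proves asymptotic almost periodicity for all systems and all $m$ when $C$ consists of discrete and distributed delays. Proposition \ref{pr:counter} shows that the limit need not be constant, and that the conjecture fails for a singular measure.

Exactness refers to the class of all $\KK$-valued feedbacks, not to an individual cocycle, and for delay equations we give no explicit bound on $N$. For dichotomies with an unstable part we obtain only Theorem \ref{th:equiv}, for the reason given in Remark \ref{rem:dich}.

\subsection{Structure of the present work}
Section \ref{sec:forms} constructs inner products on symmetric powers. Section \ref{sec:delay} introduces the compound systems and an energy estimate for them. Section \ref{sec:metric} builds almost optimal Hilbert metrics. Section \ref{sec:freq} contains the frequency criterion, and Section \ref{sec:high} treats high frequencies. A completeness lemma is proved in Appendix \ref{sec:app}.

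\subsection{Some general notations}
All spaces are complex, and real equations are complexified. For a Hermitian form $h$ we write $h(x)=h(x,x)$. A bounded self-adjoint operator $P$ is \emph{coercive} if $P\ge\delta I$ for some $\delta>0$. The symbols $\otimes$ and $\odot$ denote Hilbert and algebraic tensor products. For a linear map $T$, we write $T_j$ for its action on the $j$th factor and put $T^{[r]}=T_1+\dots+T_r$. For convex $\psi$, the one-sided derivative at $\xi$ in the direction $v$ is $\psi'(\xi;v)$. The letter $c$ denotes positive constants.

\section{Hermitian forms on tensor and symmetric powers}\label{sec:forms}
We use two elementary facts.

\begin{description}
\item[(H1)] Let $h\le0$ be a Hermitian form on a vector space $D$, and let $E$ be an inner product space. Then the tensor product of $h$ with the inner product is nonpositive on $D\odot E$. Indeed, its value at $\sum d_i\otimes e_i$ with orthonormal $e_i$ is $\sum h(d_i)$.
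\item[(H2)] Let $h$ be a Hermitian form on $D$, let $\ell$ map $D$ linearly onto an inner product space, and put $g(w)=\inf\{h(x):\ell x=w\}$. If $|g(w)|\le c|w|^2$, then $g$ is a bounded Hermitian form. Indeed, $g(aw)=|a|^2g(w)$, and the substitution $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$ gives the parallelogram law. The same holds for suprema.
\end{description}

The next lemma combines the Bargmann space \cite{Bar} with a weighted space of polynomials on a finite-dimensional normed space.

\begin{lemma}\label{lem:fock}
Let $\EE$ be a finite-dimensional normed space, let $\YY$ be a Hilbert space, and put $\psi(z,y)=\|z\|^2+|y|^2$. For every $N$ there is an inner product $\langle\cdot,\cdot\rangle_N$ on $\Sym^N(\EE\oplus\YY)$, inducing the usual topology, with the following property. Suppose that $\YY_0\subset\YY$ is a linear subspace and that a linear map $T\colon\EE\oplus\YY_0\to\EE\oplus\YY$ satisfies $\psi'(\xi;T\xi)\le0$ for all $\xi$. Then
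\begin{equation}\label{eq:fock}
\re\langle T^{[N]}\Theta,\Theta\rangle_N\le-(\re\tr T_{\EE})\,\langle\Theta,\Theta\rangle_N
\end{equation}
for all symmetric $\Theta\in(\EE\oplus\YY_0)^{\odot N}$. Here $T_{\EE}$ is the diagonal block of $T$ in $\EE$.
\end{lemma}

\begin{proof}
First let $\YY_0=\YY$ be finite-dimensional. For holomorphic polynomials $f$ on $\EE\oplus\YY$, homogeneous of degree $N$, put
\[
\|f\|^2=\int|f(z,y)|^2e^{-\|z\|^2}\,dz\,d\gamma(y),\qquad d\gamma=\pi^{-\dim\YY}e^{-|y|^2}dy.
\]
These polynomials form the dual of $\Sym^N(\EE\oplus\YY)$ under the pairing $(f,\xi^{\otimes N})\mapsto f(\xi)$. Let $\|\cdot\|_N$ be the dual norm.

The function $\psi$ is locally Lipschitz, and $|\nabla\psi(\xi)|\le c|\xi|$ almost everywhere. A change of variables and dominated convergence give
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\Big|_{t=0}\|f\circ e^{tT}\|^2=\int|f|^2\bigl(\psi'(\xi;T\xi)-2\re\tr T\bigr)e^{-\|z\|^2}dz\,d\gamma(y).
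\end{equation}
Fix a point $z$ at which $\|z\|^2$ is differentiable. Then $y\mapsto\psi'(\xi;T\xi)$ is a nonpositive real polynomial of degree at most two. Its quadratic part is $-\langle Sy,y\rangle$, where $S=-T_{\YY}-T_{\YY}^*$ and $T_{\YY}$ is the other diagonal block. Hence $S\ge0$, the polynomial attains its maximum at some $y_0$, and
\[
\psi'(\xi;T\xi)\le-\langle S(y-y_0),y-y_0\rangle.
\]
Take orthonormal coordinates $y_i$ that diagonalize $S$. On holomorphic polynomials in $L_2(\gamma)$, the adjoint of multiplication by $y_i$ is $\partial_i$. So for every such polynomial $g$ and every $a\in\CC$,
\[
\|(y_i-a)g\|^2=\|(\partial_i-\bar a)g\|^2+\|g\|^2\ge\|g\|^2.
\]
Applying this to $g=f(z,\cdot)$, we bound \eqref{eq:deriv} by
\[
(-\tr S-2\re\tr T)\|f\|^2=-2(\re\tr T_{\EE})\|f\|^2.
\]
Thus $f\mapsto f\circ e^{tT}$ has norm at most $\exp(-t\re\tr T_{\EE})$ for $t\ge0$. The same holds for the dual operator $(e^{tT})^{\otimes N}$, and \eqref{eq:fock} follows.

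To treat general $\YY$, we write the norm explicitly. Let $\Theta_k\in\Sym^{N-k}\EE\otimes\Sym^k\YY$ be the component of $\Theta$ in $\EE^{\otimes(N-k)}\otimes\YY^{\otimes k}$. Polynomials of different degrees in $y$ are orthogonal, and $\int|\langle y^{\otimes k},a\rangle|^2d\gamma=k!\,|a|^2$ for $a\in\Sym^k\YY$. Therefore
\begin{equation}\label{eq:normN}
\|\Theta\|_N^2=\sum_{k=0}^N\frac{1}{k!}|\Theta_k|^2,
\end{equation}
where $\Sym^j\EE$ carries the Hilbert norm dual to that of $L_2(e^{-\|z\|^2}dz)$. Formula \eqref{eq:normN} defines an equivalent norm for every Hilbert space $\YY$.

Given $\Theta$ as in the statement, choose a finite-dimensional $\YY_1\subset\YY_0$ with $\Theta\in\Sym^N(\EE\oplus\YY_1)$. Let $P$ be the identity on $\EE$ and the orthogonal projector onto $\YY_1$ on $\YY$. By \eqref{eq:normN}, $P^{\otimes N}$ is an orthogonal projector, so $\langle T^{[N]}\Theta,\Theta\rangle_N=\langle(PT)^{[N]}\Theta,\Theta\rangle_N$. Also $\psi'(\xi;PT\xi)=\psi'(\xi;T\xi)$ for $\xi\in\EE\oplus\YY_1$. The finite-dimensional case now applies to $PT$.
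\end{proof}

\begin{remark}
Consider a compact family of $d\times d$ matrices $A$, and let $\lambda$ exceed its worst-case growth rate. There is a norm in which $\|e^{tA}\|\le e^{\lambda t}$ for all $A$ and $t\ge0$. Lemma \ref{lem:fock} with $\YY=0$ shows that a common quadratic form on the $N$th power certifies the rate $\lambda+N^{-1}\max_A(d\lambda-\re\tr A)$. So the hierarchy of \cite{AKCF} converges with error $O(1/N)$.
\end{remark}

\section{Compounds of delay equations on symmetry classes}\label{sec:delay}
Let $\UU$ and $\MM$ be finite-dimensional Hilbert spaces. In \eqref{eq:main}, $\widetilde A$ and $C$ are bounded operators from $C([-\tau,0];\CC^n)$ to $\CC^n$ and $\MM$, respectively, and $\widetilde B\colon\UU\to\CC^n$ is linear. We fix a compact set $\KK\subset\mathcal L(\MM;\UU)$ containing $0$. The last condition can always be met by changing $\widetilde A$. A \emph{signal} is a measurable function $F\colon\RR_+\to\KK$.

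Put $\LL=L_2(-\tau,0;\CC^n)$ and $\HH=\CC^n\oplus\LL$, with elements $\phi=(\phi^0,\phi^1)$. Let $\DD$ be the space $W^{1,2}(-\tau,0;\CC^n)$, embedded into $\HH$ by $\phi\mapsto(\phi(0),\phi)$. For $F\in\KK$ and $\phi\in\DD$ put
\[
\widetilde A_F=\widetilde A+\widetilde BFC,\qquad A_F\phi=(\widetilde A_F\phi,\phi'),\qquad bv=(v,0),\qquad B=b\widetilde B.
\]
The operator $A_F$ generates a $C_0$-semigroup $G_F$. We write $A$ and $G$ when $F=0$. For a signal and initial data in $\DD$, the function $\xi(t)=x_t$ is continuous in $\DD$ and locally Lipschitz in $\HH$, and $\dot\xi=A_{F(t)}\xi$ almost everywhere.

By the Riesz theorem, there is a finite measure $\mu\ge\delta_0+\delta_{-\tau}$ on $[-\tau,0]$ such that
\[
|\widetilde A_F\phi|\le s(\phi)\quad(F\in\KK),\qquad|C\phi|\le s(\phi),\qquad\text{where}\quad s(\phi)^2=\int|\phi|^2d\mu.
\]
For $R\ge0$ define an equivalent Hilbert norm on $\HH$ by
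\[
q_R(\phi)=|\phi^0|^2+\int_{-\tau}^0g_R(\theta)e^{2R\theta}|\phi^1(\theta)|^2d\theta,\qquad g_R(\theta)=1+\int_{[-\tau,\theta]}e^{-2R\sigma}d\mu(\sigma).
\]
Integration by parts gives, for $\phi\in\DD$ and $v\in\CC^n$,
\begin{equation}\label{eq:parts}
2\re q_R\bigl((v,\phi'),\phi\bigr)\le2\re\langle v,\phi^0\rangle+(g_R(0)+2R)|\phi^0|^2-2Rq_R(\phi)-s(\phi)^2.
\end{equation}
In particular, with $\beta=g_0(0)+2$,
\begin{equation}\label{eq:energy}
2\re q_0(A_F\phi,\phi)\le\beta q_0(\phi)-\tfrac12s(\phi)^2.
\end{equation}
So the solution operators extend to operators $\Xi^F(t)$ on $\HH$, with an exponential bound independent of the signal. Moreover, $\int_0^\tau s(x_t)^2dt\le c|\phi|^2$. Hence $\phi\mapsto x|_{[0,\tau]}$ is bounded from $\HH$ to $W^{1,2}$, and $G(\tau)$ is compact.

Let $\Pi$ be a nonzero self-adjoint idempotent in the real group algebra of the symmetric group $\mathbb S_r$. It acts as an orthogonal projector on the $r$th tensor power of any Hilbert space. We call $\XX=\Pi\HH^{\otimes r}$ a \emph{symmetry class} of order $r$. Exterior powers are symmetry classes, and so are tensor products of symmetry classes and the spaces
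\[
\XX_N=\Sym^N\XX\subset\HH^{\otimes rN}.
\]
Let $\Xi^F_{\XX}(t)$ be the restriction of $\Xi^F(t)^{\otimes r}$ to $\XX$. By submultiplicativity, the limit
\[
\lambda(\XX)=\lim_{t\to\infty}\frac1t\log\sup_{F(\cdot)}\|\Xi^F_{\XX}(t)\|\in[-\infty,\infty)
\]
exists. Clearly $\lambda(\XX_N)=N\lambda(\XX)$ and $\lambda_m=\lambda(\HH^{\wedge m})$.

\begin{remark}
In \cite{A} the signals have the form $F'(\pi^t\wp)$, where $(\mathcal P,\pi)$ is a semiflow and $F'$ is continuous. If $F'(\mathcal P)\subset\KK$, the largest uniform Lyapunov exponent of $\Xi_m$ is at most $\lambda_m$. For convex $\KK$, equality holds over the shift on $\mathcal P=C(\RR_+;\KK)$. Indeed, continuous signals are then dense in the $L_{1,\mathrm{loc}}$ topology, and solutions with data in $\DD$ depend continuously on the signal.
\end{remark}

Let $A_{\XX}$ generate the semigroup $G_{\XX}=G^{\otimes r}|_{\XX}$. The space $\DD_{\XX}=\Pi\DD^{\odot r}$ is dense and invariant, so it is a core for $A_{\XX}$. Put
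\[
\UU_{\XX}=\bigoplus_{j=1}^r\HH^{\otimes(j-1)}\otimes\UU\otimes\HH^{\otimes(r-j)},
\]
define $\MM_{\XX}$ in the same way, and let
\[
B_{\XX}\eta=\Pi\sum_jB_j\eta_j,\qquad C_{\XX}\Phi=(C_j\Phi)_j,\qquad F_{\XX}M=(F_jM_j)_j.
\]
On $\DD_{\XX}$ we have $A_F^{[r]}=A_{\XX}+B_{\XX}F_{\XX}C_{\XX}=:A_{\XX,F}$. Let $Q=q_0^{\otimes r}$. Applying (H1) to \eqref{eq:energy} in each factor, and using $q_0\ge|\cdot|^2$, we obtain
\begin{equation}\label{eq:energyX}
2\re Q(A_{\XX,F}\Phi,\Phi)\le r\beta Q(\Phi)-\tfrac12|C_{\XX}\Phi|^2.
\end{equation}
Taking $F=0$ shows that $C_{\XX}$ is bounded in the graph norm. Hence $C_{\XX}$, $A_{\XX,F}$ and \eqref{eq:energyX} extend to the whole domain $\DD(A_{\XX})$.

\begin{lemma}\label{lem:res}
If the line $\re p=-\nu$ avoids the spectrum of $A_{\XX}$, then $(p-A_{\XX})^{-1}$ and $C_{\XX}(p-A_{\XX})^{-1}$ are uniformly bounded on it.
\end{lemma}

\begin{proof}
The semigroup $e^{\nu t}G_{\XX}(t)$ is eventually compact, so it is hyperbolic by the spectral mapping theorem \cite[Chapters IV and V]{EN}. This bounds the resolvent. For $\Phi=(p-A_{\XX})^{-1}\Psi$, inequality \eqref{eq:energyX} gives $\frac12|C_{\XX}\Phi|^2\le(r\beta+2\nu)Q(\Phi)+2\re Q(\Psi,\Phi)$.
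\end{proof}

\section{Adapted Hilbert metrics on symmetric powers}\label{sec:metric}
We first write each solution as a sum $z+e$, where $z$ stays in a finite-dimensional space and $e$ is strongly damped.

\begin{lemma}\label{lem:split}
Let $R,\gamma>0$. There exist a finite-dimensional space $Z\subset\DD$, a Hermitian form $\widetilde q$ defining an equivalent norm on $\HH$, and linear maps $\widehat A_F\colon Z\oplus\DD\to Z\oplus\HH$, affine in $F$, with the following properties. Write $u=(z,e)$, $Ju=z+e$ and $\widehat q(u)=q_0(z)+\widetilde q(e)$. Then for every $F\in\KK$:
\begin{enumerate}
\item[1)] $\widehat A_Fu=(A_Fz+E_Fu,\ A_Fe-E_Fu)$ for a linear map $E_F$, and
\begin{equation}\label{eq:split}
2\re\widehat q(\widehat A_Fu,u)\le(\beta+1)q_0(z)-(2R-1)\widetilde q(e)-\gamma q_0(E_Fu);
\end{equation}
\item[2)] for $u_0\in Z\oplus\DD$, the equation $\dot u=\widehat A_Fu$ has a $C^1$-solution in $Z\oplus\HH$ that starts at $u_0$, stays in $Z\oplus\DD$, depends linearly on $u_0$, and satisfies $Ju(t)=G_F(t)Ju_0$.
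\end{enumerate}
\end{lemma}

\begin{proof}
Let $2\kappa=g_R(0)+2R+2$, and put $A_\sharp\phi=(-\kappa\phi(0)+\phi(-\tau),\phi')$ on $\DD$. By \eqref{eq:parts},
\begin{equation}\label{eq:sharp}
2\re q_R(A_\sharp\phi,\phi)\le-2Rq_R(\phi)-\tfrac12s(\phi)^2.
\end{equation}
We have $A_F=A_\sharp+bK_F$, where $|K_F\phi|\le ks(\phi)$ with $k=\kappa+2$. Put $L=32k^2(1+\gamma)$ and $\widetilde q=Lq_R$. Choose $\delta\in(0,1)$ with $2k^2\delta^2(1+\gamma+L)\le\frac12$.

By Lemma \ref{lem:complete}, there are a space $Z$ spanned by finitely many eigenvectors of $A_\sharp$ and a linear map $b_Z\colon\CC^n\to Z$ such that
\[
q_0((b-b_Z)v)+q_R((b-b_Z)v)\le\delta^2|v|^2.
\]
Define
\[
\widehat A_Fu=\bigl(A_\sharp z+b_ZK_F(z+e),\ A_\sharp e+(b-b_Z)K_F(z+e)\bigr).
\]
This has the required form with $E_Fu=(b_Z-b)K_Fz+b_ZK_Fe$, and
\begin{align*}
q_0(E_Fu)&\le2k^2\delta^2s(z)^2+8k^2s(e)^2,\\
q_R\bigl((b-b_Z)K_F(z+e)\bigr)&\le2k^2\delta^2\bigl(s(z)^2+s(e)^2\bigr).
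\end{align*}
Apply \eqref{eq:energy} to $z$ and \eqref{eq:sharp} to $e$, and bound the two cross terms by $2\re q(x,y)\le q(x)+q(y)$. The left side of \eqref{eq:split} minus its right side is then at most
\[
\Bigl(2k^2\delta^2(1+\gamma+L)-\frac12\Bigr)s(z)^2+\Bigl(8k^2(1+\gamma)+2k^2\delta^2L-\frac L2\Bigr)s(e)^2\le0.
\]
For item 2), put $\xi(t)=G_F(t)Ju_0$, solve $\dot z=A_\sharp z+b_ZK_F\xi(t)$ in $Z$, and set $e=\xi-z$.
\end{proof}

\begin{theorem}\label{th:metric}
Let $\XX$ be a symmetry class and $\lambda'>\lambda(\XX)$. There is a constant $c_0$ such that for every $N$ some coercive operator $P$ in $\XX_N$ satisfies
\[
\re\langle PA_{\XX_N,F}\Theta,\Theta\rangle\le(N\lambda'+c_0)\langle P\Theta,\Theta\rangle\qquad\text{for all }F\in\KK,\ \Theta\in\DD_{\XX_N}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: an almost extremal norm.} Write $\lambda'=\lambda+\eps$ with $\lambda>\lambda(\XX)$ and $\eps>0$. Put
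\[
V_*(\Phi)=\sup_{t\ge0}\,\sup_{F(\cdot)}e^{-2\lambda t}Q\bigl(\Xi^F_{\XX}(t)\Phi\bigr).
\]
This is the square of a norm on $\XX$, and $Q\le V_*\le K_*Q$ for some $K_*$. Concatenating signals gives $V_*(G_F(t)^{\otimes r}\Phi)\le e^{2\lambda t}V_*(\Phi)$. Hence, for $\Phi\in\DD_{\XX}$ and $\Psi\in\XX$,
\begin{equation}\label{eq:extremal}
\begin{split}
V_*'(\Phi;A_{\XX,F}\Phi+\Psi)&\le2\lambda V_*(\Phi)+2\sqrt{V_*(\Phi)V_*(\Psi)}\\
&\le(2\lambda+\eps)V_*(\Phi)+K_*\eps^{-1}Q(\Psi).
\end{split}
\end{equation}

\emph{Step 2: a norm that is Hilbertian off a finite-dimensional summand.} Choose $R\ge1$, $\sigma>0$ and $\gamma$ so that
\[
(r-1)(\beta+1)-(2R-1)\le2\lambda,\qquad\sigma|r(\beta+1)-2\lambda|\le\eps,\qquad\gamma=\frac{rK_*}{\sigma\eps},
\]
and apply Lemma \ref{lem:split}. Let $\widehat\XX=\Pi(Z\oplus\HH)^{\otimes r}$ with the form $\widehat Q=\widehat q^{\,\otimes r}$. It splits orthogonally as $\EE\oplus\YY$, where $\EE=\Pi Z^{\otimes r}$ is also a subspace of $\DD_{\XX}$. With $P_Z(z,e)=z$, the $\EE$-component of $\Phi$ is $\Phi_0=P_Z^{\otimes r}\Phi$. Put
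\[
\psi(\Phi)=V_*(\Phi_0)+\sigma\widehat Q(\Phi)=\bigl[V_*(\Phi_0)+\sigma Q(\Phi_0)\bigr]+\sigma\widehat Q(\Phi-\Phi_0).
\]
This function has the form required in Lemma \ref{lem:fock}. The space $\Pi(Z\oplus\DD)^{\odot r}$ contains $\EE$, so it equals $\EE\oplus\YY_0$ for a subspace $\YY_0\subset\YY$. For $\Phi$ in this space, the $\EE$-component of $\widehat A_F^{[r]}\Phi$ is $A_{\XX,F}\Phi_0+\Psi$, where
\[
\Psi=\sum_{j=1}^r\bigl(P_Z^{\otimes(j-1)}\otimes E_F\otimes P_Z^{\otimes(r-j)}\bigr)\Phi.
\]
Here $\Psi$ lies in $\XX$, being a difference of two elements of $\XX$.

Apply (H1) to \eqref{eq:split} in each factor and add the results. The first two terms on the right produce the operator $\sum_j[(\beta+1)(P_Z)_j-(2R-1)(I-P_Z)_j]$. It equals $r(\beta+1)$ on $Z^{\otimes r}$ and is at most $2\lambda$ on the orthogonal complement. The last terms add up to at most $-\gamma Q(\Psi)/r$, by the Cauchy--Schwarz inequality and because $P_Z$ is a contraction. Thus
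\[
2\sigma\re\widehat Q(\widehat A_F^{[r]}\Phi,\Phi)\le2\lambda\sigma\widehat Q(\Phi)+\eps V_*(\Phi_0)-K_*\eps^{-1}Q(\Psi).
\]
Adding \eqref{eq:extremal} for $\Phi_0$ gives $\psi'(\Phi;\widehat A_F^{[r]}\Phi)\le2\lambda'\psi(\Phi)$.

\emph{Step 3: symmetric powers.} By homogeneity, $T=\widehat A_F^{[r]}-\lambda'$ satisfies $\psi'(\Phi;T\Phi)\le0$. The number $-\re\tr T_{\EE}$ depends continuously on $F$. Let $c_0$ be its maximum over $\KK$, and put $a=N\lambda'+c_0$. Lemma \ref{lem:fock} gives an inner product on $\Sym^N\widehat\XX$, independent of $F$, such that
\[
\re\langle\widehat A_F^{[rN]}\widehat\Theta,\widehat\Theta\rangle_N\le a\|\widehat\Theta\|_N^2
\]
for all symmetric $\widehat\Theta\in(\EE\oplus\YY_0)^{\odot N}$.

The bounded map $J^{\otimes rN}$ takes $\Sym^N\widehat\XX$ onto $\XX_N$, since $J$ has a bounded right inverse. The quotient norm $\|\cdot\|$ on $\XX_N$ is Hilbertian and equivalent to the usual one, so $\|\Theta\|^2=\langle P\Theta,\Theta\rangle$ with coercive $P$. Evolve each factor of $\widehat\Theta$ as in item 2) of Lemma \ref{lem:split}. The last inequality yields
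\[
\|G_F(t)^{\otimes rN}J^{\otimes rN}\widehat\Theta\|\le\|\widehat\Theta(t)\|_N\le e^{at}\|\widehat\Theta\|_N.
\]
By density, the inequality between the outer terms holds for all $\widehat\Theta\in\Sym^N\widehat\XX$. Minimizing over the preimages of $\Theta$, we get $\|G_F(t)^{\otimes rN}\Theta\|\le e^{at}\|\Theta\|$. It remains to differentiate at $t=0$.
\end{proof}

\section{Frequency inequalities on symmetry classes}\label{sec:freq}

\subsection{Quadratic constraints and quadratic functionals}
Following \cite{A}, we call a bounded Hermitian form $\GG$ on $\MM_{\XX}\times\UU_{\XX}$ \emph{admissible} if $\GG(M,F_{\XX}M)\ge0$ for all $M$ and all $F\in\KK$. For example, $\Lambda^2|M|^2-|\eta|^2$ is admissible if $\|F\|\le\Lambda$ on $\KK$. Let
\[
W_{\XX}(p)=C_{\XX}(p-A_{\XX})^{-1}B_{\XX}.
\]
For $\nu\in\RR$, consider the following conditions on the pair $(\XX,\nu)$.

\begin{description}
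\item[(FI)] The line $\re p=-\nu$ avoids the spectrum of $A_{\XX}$, and there are an admissible form $\GG$ and $\delta>0$ such that
\[
\GG(W_{\XX}(p)\eta,\eta)\le-\delta|\eta|^2\qquad\text{for }\re p=-\nu,\ \eta\in\UU_{\XX}.
\]
\item[(LI)] There are a bounded self-adjoint operator $P$ in $\XX$ and $\delta>0$ such that
\[
2\re\langle P(A_{\XX,F}+\nu)\Phi,\Phi\rangle\le-\delta|\Phi|^2\qquad\text{for }F\in\KK,\ \Phi\in\DD_{\XX}.
\]
\end{description}

With $V(\Phi)=\langle P\Phi,\Phi\rangle$, the inequality in (LI) is equivalent to
\begin{equation}\label{eq:integral}
e^{2\nu t}V(\Xi^F_{\XX}(t)\Phi)-V(\Phi)\le-\delta\int_0^te^{2\nu s}|\Xi^F_{\XX}(s)\Phi|^2ds
\end{equation}
for all signals, all $t\ge0$ and all $\Phi\in\XX$.

\begin{theorem}\label{th:equiv}
For every symmetry class $\XX$ and every $\nu$, conditions {\rm(FI)} and {\rm(LI)} are equivalent. The form $V$ is positive on the stable subspace of $e^{\nu t}G_{\XX}(t)$ and negative on its unstable subspace.
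\end{theorem}

For $\XX=\HH^{\wedge m}$, the passage from (FI) to \eqref{eq:integral} and the sign properties are \cite[Theorem 6.2]{A}.\footnote{There the forms are real and are defined on certain antisymmetric subspaces of $\MM_{\XX}$ and $\UU_{\XX}$. The proof below works without change for these subspaces. For real data, real forms are obtained by averaging $\GG$ and $V$ with their images under complex conjugation.} We need other classes, so we give the classical variational argument \cite{Wil}, with an additional control as in \cite{AFreq}. The converse adapts the full block S-procedure \cite{Sch} to the unbounded operator $C_{\XX}$.

\begin{proof}
We omit the subscript $\XX$ on operators.

Assume (FI). A \emph{process} is a pair $(\Phi,\eta)$ with
\[
\Phi\in W^{1,2}(\RR_+;\XX)\cap L_2(\RR_+;\DD(A)),\qquad\Phi(0)\in\DD(A),\qquad\eta\in L_2(\RR_+;\UU_{\XX}).
\]
Put $\zeta=\dot\Phi-(A+\nu)\Phi-B\eta$, and let the norm of a process be the $L_2$-norm of $(\Phi,C\Phi,\eta,\zeta)$. The form
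\[
\mathcal J=\int_0^\infty\bigl(\GG(C\Phi,\eta)+\delta_1|\Phi|^2-K|\zeta|^2\bigr)dt
\]
is bounded in this norm. If $\Phi(0)=0$, the Fourier transforms satisfy $\hat\Phi=(p-A)^{-1}(B\hat\eta+\hat\zeta)$ with $p=-\nu+i\omega$. By (FI) and Lemma \ref{lem:res},
\[
\GG(C\hat\Phi,\hat\eta)\le-\tfrac\delta2|\hat\eta|^2+c|\hat\zeta|^2,\qquad|\hat\Phi|^2+|C\hat\Phi|^2\le c(|\hat\eta|^2+|\hat\zeta|^2).
\]
Fix a small $\delta_1>0$ and a large $K$. By Parseval's identity, $\mathcal J$ is then uniformly negative definite on the processes starting at $0$.

For $2\varkappa>r\beta$ and $\Phi_0\in\DD(A)$, the process $(e^{-\varkappa t}G(t)\Phi_0,0)$ has norm at most $c|\Phi_0|$ by \eqref{eq:energyX}. Every process starting at $\Phi_0$ differs from it by one starting at $0$. So the supremum $V(\Phi_0)$ of $\mathcal J$ over these processes satisfies $|V(\Phi_0)|\le c|\Phi_0|^2$. By (H2), $V$ extends to a bounded Hermitian form on $\XX$.

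Let $\Phi_0\in\DD_{\XX}$, $\Phi(s)=e^{\nu s}\Xi^F(s)\Phi_0$ and $\eta=FC\Phi$ on $[0,t]$. There $\zeta=0$ and $\GG(C\Phi,\eta)\ge0$. Continuing this pair by an arbitrary process starting at $\Phi(t)$ gives $V(\Phi_0)\ge\delta_1\int_0^t|\Phi|^2ds+V(\Phi(t))$. This proves (LI). The sign properties follow from \eqref{eq:integral} with $F\equiv0$, by letting time tend to $+\infty$ on the stable subspace and to $-\infty$ on the unstable one.

Now assume (LI). By \eqref{eq:energyX}, adding a small multiple of $Q$ to $V$ and decreasing $\delta$ improves the right side of (LI) to $-\delta(|\Phi|^2+|C\Phi|^2)$. The improved inequality extends to $\DD(A)$. With $F=0$ it excludes eigenvalues on the line $\re p=-\nu$. By eventual compactness, $A$ has no other spectrum.

Put $H(\Phi,\eta)=2\re\langle P((A+\nu)\Phi+B\eta),\Phi\rangle$. For $F\in\KK$ and $M\in\MM_{\XX}$,
\[
H(\Phi,FM)\le-\delta|\Phi|^2-\delta|C\Phi|^2+c|\Phi|\,|M-C\Phi|.
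\]
Hence, for a sufficiently large $K$,
\begin{equation}\label{eq:sproc}
K|M-C\Phi|^2-H(\Phi,FM)\ge\tfrac\delta2\bigl(|\Phi|^2+|M|^2\bigr).
\end{equation}
Define
\[
\GG_0(M,\eta)=\inf_{\Phi\in\DD(A)}\bigl\{K|M-C\Phi|^2-H(\Phi,\eta)\bigr\}.
\]
Taking $\Phi=0$ gives $\GG_0\le K|M|^2$, and \eqref{eq:sproc} with $F=0$ gives $\GG_0\ge-c|\eta|^2$. By (H2), $\GG_0$ is a bounded Hermitian form. By \eqref{eq:sproc}, $\GG_0(M,FM)\ge\frac\delta2|M|^2$, so $\GG=\GG_0-\delta'|\eta|^2$ is admissible for small $\delta'>0$. Finally, let $\Phi=(p-A)^{-1}B\eta$ with $p=-\nu+i\omega$. Then $(A+\nu)\Phi+B\eta=i\omega\Phi$, so $H(\Phi,\eta)=0$ and $\GG_0(C\Phi,\eta)\le0$. This proves (FI).
\end{proof}

\subsection{The exact criterion}

\begin{theorem}\label{th:main}
Let $\XX$ be a symmetry class, for example $\XX=\HH^{\wedge m}$, and let $\nu\in\RR$. The following are equivalent:
\begin{enumerate}
\item[1)] $\lambda(\XX)<-\nu$;
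\item[2)] for some $N$, the spectrum of $A_{\XX_N}$ lies in the half-plane $\re p<-N\nu$, and {\rm(FI)} holds for $(\XX_N,N\nu)$;
\item[3)] for some $N$, {\rm(LI)} holds for $(\XX_N,N\nu)$ with a coercive operator $P$.
\end{enumerate}
The conditions in 2) and 3) are equivalent for each fixed $N$. If 1) holds, they are satisfied for all sufficiently large $N$.
\end{theorem}

\begin{proof}
Assume 1), and apply Theorem \ref{th:metric} with $\lambda'\in(\lambda(\XX),-\nu)$. It gives 3) for every $N$ with $N(\lambda'+\nu)+c_0<0$.

Assume 3). By coercivity, there is $\delta'>0$ such that
\begin{equation}\label{eq:decay}
V(\Xi^F_{\XX_N}(t)\Theta)\le e^{-(2N\nu+\delta')t}V(\Theta)
\end{equation}
for all signals and all $\Theta\in\XX_N$. Hence $N\lambda(\XX)=\lambda(\XX_N)<-N\nu$, which is 1). Taking $F\equiv0$ locates the spectrum of $A_{\XX_N}$, and Theorem \ref{th:equiv} gives 2) with the same $N$.

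Assume 2). Theorem \ref{th:equiv} gives (LI) with $V\ge0$. By \eqref{eq:energyX}, adding a small multiple of $Q$ preserves (LI) and makes $P$ coercive.
\end{proof}

In particular, whenever 1) holds, $\Phi\mapsto V(\Phi^{\otimes N})$ is a polynomial Lyapunov functional on $\XX$. It is comparable to $|\Phi|^{2N}$ and common to all signals.

For $d=m+\vartheta$ with $0\le\vartheta<1$, let $\omega_d(T)=s_1\cdots s_ms_{m+1}^{\vartheta}$, where $s_j$ are the singular values of $T$. Let $\lambda_d$ be the exponential growth rate of $\sup_F\omega_d(\Xi^F(t))$. The worst-case Lyapunov dimension of \eqref{eq:main} is $d_{\KK}=\inf\{d>0:\lambda_d<0\}$.

\begin{corollary}\label{cor:dim}
The number $d_{\KK}$ is the infimum of the numbers $m+l/(k+l)$, with integers $k\ge1$ and $m,l\ge0$, $m+l>0$, for which item 2) of Theorem \ref{th:main} holds with $\nu=0$ and
\[
\XX=(\HH^{\wedge m})^{\otimes k}\otimes(\HH^{\wedge(m+1)})^{\otimes l}.
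\]
\end{corollary}

\begin{proof}
For $d=m+l/(k+l)$ we have $\|\Xi^F_{\XX}(t)\|=\omega_d(\Xi^F(t))^{k+l}$, so $\lambda(\XX)=(k+l)\lambda_d$. The set $\{d:\lambda_d<0\}$ is a half-line, because $\omega_d^{1/d}$ is nonincreasing in $d$. Its infimum can therefore be taken over rational $d$.
\end{proof}

\subsection{Necessity of high powers}
We use the following theorem of Mason, Boscain and Chitour \cite[Theorem 2]{MBC}. For every $N_0$ there are real $2\times2$ matrices $A_1,A_2$ such that the system
\[
\dot y=\bigl(A_1+u(t)(A_2-A_1)\bigr)y,\qquad0\le u(t)\le1,
\]
is exponentially stable uniformly in $u(\cdot)$, but has no common polynomial Lyapunov function of degree at most $2N_0$.

\begin{proposition}\label{pr:strict}
For all $m,N_0\ge1$ there is a real equation \eqref{eq:main}, with $\KK$ a segment, such that $\lambda_m<0$ but the condition in item 2) of Theorem \ref{th:main} fails for $\XX=\HH^{\wedge m}$, all $\nu\ge0$ and all $N\le N_0$.
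\end{proposition}

\begin{proof}
Take $n=m+1$ and append $\dot x_3=\dots=\dot x_{m+1}=0$ to the planar system. Its Cauchy matrix becomes $X(t)=Y(t)\oplus I$, and $\|X(t)^{\wedge m}\|\le\max\{\|Y(t)\|,|\det Y(t)|\}$ decays exponentially. For $t\ge\tau$, the operator $\Xi^F(t)$ factors through $X(t-\tau)$ with uniformly bounded factors. Hence $\lambda_m<0$.

If the condition held for some $N\le N_0$, we would have \eqref{eq:decay} with coercive $P$. The map $\phi\mapsto\phi^0$ intertwines $\Xi^F(t)$ with $X(t)$ and induces a surjection of $\XX_N$ onto $\Sym^N((\CC^n)^{\wedge m})$. The quotient $\overline V$ of $V$ is positive definite and satisfies the same decay estimate. Then $y\mapsto\overline V((y\wedge e_3\wedge\dots\wedge e_{m+1})^{\otimes N})$ is a common Lyapunov function of degree $2N$ for the planar system, a contradiction.
\end{proof}

The argument uses only (LI), which does not depend on the decomposition of the equation into a linear part and a feedback. So no choice of this decomposition, or of the quadratic constraint, allows \cite[Theorem 6.2]{A} to prove stability of these classes. Theorem \ref{th:main} does prove it.

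\begin{remark}\label{rem:dich}
Symmetric powers need not inherit a dichotomy with an unstable part. The system $\dot x_1=(1+F)x_1$, $\dot x_2=-x_2$ with $|F|\le\frac12$ has a uniform dichotomy. For $N\ge2$ and $k=\lceil N/2\rceil$, its $N$th power has the eigenvalue $k(1+F)-(N-k)$. This vanishes for some constant $F$ with $|F|\le\frac12$.
\end{remark}

\section{Transfer operators at high frequencies}\label{sec:high}
Let $m\ge2$, write $A^{[\wedge m]}=A_{\HH^{\wedge m}}$, and suppose that the line $p=-\nu+i\omega$ avoids its spectrum. In this section, the inner product of two decomposable exterior tensors is their Gram determinant. For a linear map $T$ defined in $\HH$, put
\[
\iota_T(\phi_1\wedge\dots\wedge\phi_k)=\sum_j(-1)^{j-1}T\phi_j\otimes(\phi_1\wedge\dots\wedge\widehat{\phi_j}\wedge\dots\wedge\phi_k),
\]
where the hat marks the omitted factor. On antisymmetric tensors, $\iota_T=\sqrt k\,T_1$. Put also $\mathcal B(u\otimes\Psi)=Bu\wedge\Psi$.

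By antisymmetry, the controls and measurements of \cite{A} are determined by their first components. The transfer operator of \cite{A} therefore has the same norm as
\[
W(p)=\mathsf Q\,\iota_C(p-A^{[\wedge m]})^{-1}\mathcal B\colon\ \UU\otimes\HH^{\wedge(m-1)}\to\MM\otimes\HH^{\wedge(m-1)}.
\]
Here the orthogonal projector $\mathsf Q$ removes the tensors with $n$ factors in $\CC^n$. These are the components called improper in \cite{A}, and $\mathcal B$ vanishes on them. Put $\alpha(\omega)=\|W(-\nu+i\omega)\|$. For the form $\Lambda^2|M|^2-|\eta|^2$, the frequency inequality of \cite{A} is $\sup\alpha<\Lambda^{-1}$.

Write $C\phi=\int d\mathsf c(\theta)\phi(\theta)$, and let $\mathsf c_a$ be the atoms of the matrix measure $\mathsf c$, located at points $\theta_a$.

\begin{theorem}\label{th:ap}
Suppose that the Fourier transform of the continuous part of $\mathsf c$ vanishes at infinity, as it does when this part has a density. Then there is a Bohr almost periodic function $\alpha_\infty$, given by \eqref{eq:limit}, such that
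\[
\alpha(\omega)-\alpha_\infty(\omega)\to0\qquad\text{as }|\omega|\to\infty.
\]
If $\mathsf c$ has at most one atom in $[-\tau,0)$, then $\alpha_\infty$ is constant.
\end{theorem}

No condition is imposed on $\widetilde A$. The inequality $\sup\alpha<\Lambda^{-1}$ thus forces $\sup\alpha_\infty<\Lambda^{-1}$. Once the latter is known, only a finite segment of frequencies remains to be checked.

\subsection{Limit operators}
Let $O\colon\HH\to L_2(0,\tau;\MM)$ be the bounded operator $\phi\mapsto CG(\cdot)\phi$. From the identity
\[
(p-A^{[\wedge m]})^{-1}=\int_0^\tau e^{-pt}G(t)^{\wedge m}dt+e^{-p\tau}(p-A^{[\wedge m]})^{-1}G(\tau)^{\wedge m}
\]
we obtain $\|W(p)-W_0(\omega)\|\to0$ as $|\omega|\to\infty$, where
\[
W_0(\omega)\eta=\mathsf Q\int_0^\tau e^{-pt}G(t)^{\wedge(m-1)}[\iota_O\mathcal B\eta](t)\,dt.
\]
Indeed, $G(\tau)$ is compact, and $\iota_C(p-A^{[\wedge m]})^{-1}\to0$ strongly. The strong convergence follows from Lemma \ref{lem:res} and the formula $(p-A^{[\wedge m]})^{-1}\Phi=p^{-1}(\Phi+(p-A^{[\wedge m]})^{-1}A^{[\wedge m]}\Phi)$ on the domain.

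Extend the functions of $\LL$ by zero outside $(-\tau,0)$, and define for $\phi\in\LL$
\[
(S(t)\phi)(\theta)=\phi(\theta+t),\qquad(\Gamma\phi)(t)=\sum_a\mathsf c_a\phi(t+\theta_a),\qquad(\mathsf M_\xi\phi)(\theta)=e^{i\xi\theta}\phi(\theta).
\]
Let $S(t)$ and $\Gamma$ vanish on $\CC^n$. Let $\HH_L$ be the sum of $\CC^n$ and the space of $\tau$-periodic trigonometric polynomials of degree at most $L$, and let $P_L$ be the orthogonal projector onto it. Then
\begin{equation}\label{eq:compact}
\sup_{0\le t\le\tau}\|(G(t)-S(t))(I-P_L)\|+\|(O-\Gamma)(I-P_L)\|\to0\qquad\text{as }L\to\infty.
\end{equation}
To see this, note that $(G(t)-S(t))\phi$ is bounded in terms of the supremum of $x$ on $[0,\tau]$, and that $\phi\mapsto x|_{[0,\tau]}$ is compact into the continuous functions. The operator $O-\Gamma$ is the sum of a term of this kind and a truncated convolution with the continuous part of $\mathsf c$. The latter is compact because its symbol vanishes at infinity.

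For $0\le k\le m-1$ and $\eta\in\UU\otimes\HH^{\wedge(m-1-k)}\otimes\LL^{\wedge k}$, put
\begin{align*}
Y_k(\omega)\eta&=\mathsf Q\int_0^\tau e^{-pt}\bigl(G(t)^\wedge\otimes S(t)^\wedge\bigr)[(\iota_O\otimes I)\mathcal B\eta](t)\,dt,\\
Y_k'(\omega)\eta&=\mathsf Q\int_0^\tau e^{-pt}\bigl(G(t)^\wedge\otimes S(t)^\wedge\bigr)[(I\otimes\iota_\Gamma)\mathcal B\eta](t)\,dt,
\end{align*}
with $Y_0'=0$. Here $\mathcal B$ and $\mathsf Q$ act on the exterior power of $\HH$, and $\wedge$ denotes the exterior power of the appropriate order. The two operators take values in $\MM\otimes\HH^{\wedge(m-1-j)}\otimes\LL^{\wedge j}$ with $j=k$ and $j=k-1$, respectively. Let $T_k=(Y_k,Y_k')$ map into the orthogonal sum of these spaces, and put
\begin{equation}\label{eq:limit}
\alpha_\infty(\omega)=\max_{1\le k\le m-1}\|T_k(\omega)\|.
\end{equation}
The operator $T_k$ describes the response to inputs with $k$ rapidly oscillating factors.

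For $L'\ge L$, exterior multiplication embeds the spaces
\[
\UU_k(L,L')=\UU\otimes\HH_L^{\wedge(m-1-k)}\otimes(\HH_{L'}^\perp)^{\wedge k}
\]
isometrically into $\UU\otimes\HH^{\wedge(m-1)}$, with mutually orthogonal images. We identify them with these images.

\begin{lemma}\label{lem:decouple}
For every $L$ and $\eps>0$ there is $L'>L$ such that
\[
\Bigl|\,|W_0(\omega)\eta|^2-\sum_k|T_k(\omega)\eta_k|^2\Bigr|\le\eps|\eta|^2
\]
for all $\omega\in\RR$ and all $\eta=\sum_k\eta_k$ with $\eta_k\in\UU_k(L,L')$.
\end{lemma}

\begin{proof}
Let $|\eta|=1$. Below, $o(1)$ refers to $L'\to\infty$ and is uniform in $\omega$ and $\eta$. By the Leibniz rule for $\iota_O$ and by \eqref{eq:compact}, the vector $W_0\eta_k$ equals, up to $o(1)$, the image of $Y_k\eta_k\pm Y_k'\eta_k$ under exterior multiplication.

Given $\eps'>0$, choose $L''$ with $\|(I-P_{L''})G(t)P_L\|\le\eps'$ on $[0,\tau]$. Since $S(t)^*$ is strongly continuous, $\|P_{L''}S(t)(I-P_{L'})\|=o(1)$ uniformly on $[0,\tau]$. So, up to $O(\eps')+o(1)$, the vectors $Y_k\eta_k$ and $Y_k'\eta_k$ have their $\HH$-factors in $\HH_{L''}$ and their $\LL$-factors in $\HH_{L''}^\perp$. Exterior multiplication is isometric on such tensors, and different numbers of $\LL$-factors give orthogonal images. It therefore remains to show that
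\[
\langle Y_k\eta_k,Y_{k+1}'\eta_{k+1}\rangle=o(1).
\]

After expanding the finite-dimensional factors in a basis, we may assume that
\begin{align*}
Y_k\eta_k&=\int_0^\tau e^{-ps}a(s)\otimes S(s)^{\otimes k}f\,ds,\\
Y_{k+1}'\eta_{k+1}&=\int_0^\tau e^{-pt}\tilde a(t)\otimes S(t)^{\otimes k}[(\Gamma\otimes I)\tilde f](t)\,dt.
\end{align*}
Here $f\in\LL^{\otimes k}$ and $\tilde f\in\HH_{L'}^\perp\otimes\LL^{\otimes k}$ have norms at most one. The functions $a\in L_2(0,\tau;\MM\otimes\HH^{\wedge(m-1-k)})$ and $\tilde a\in C([0,\tau];\HH^{\wedge(m-1-k)})$ do not depend on $\omega$ or $L'$. Extend $a$ and $f$ by zero and substitute $s=t+h$. For $\bar\theta\in(-\tau,0)^k$ and $\underline h=(h,\dots,h)$,
\[
\bigl((S(t)^*S(t+h))^{\otimes k}f\bigr)(\bar\theta)=\mathbf 1[t<\tau+\min\nolimits_j\theta_j]\,f(\bar\theta+\underline h).
\]
Hence the inner product equals
\[
\int_{-\tau}^\tau e^{-ph}\int_{(-\tau,0)^k}\bigl\langle\Gamma^*g_{h,\bar\theta}\otimes f(\bar\theta+\underline h),\,\tilde f(\cdot,\bar\theta)\bigr\rangle\,d\bar\theta\,dh,
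\]
where
\[
g_{h,\bar\theta}(t)=e^{2\nu t}\,\mathbf 1[t<\tau+\min\nolimits_j\theta_j]\,\langle a(t+h),\tilde a(t)\rangle\in\MM.
\]
The last inner product is taken in the exterior factor. For $k=0$, the variable $\bar\theta$ and the indicator are absent. The functions $g_{h,\bar\theta}$ form a precompact subset of $L_2(0,\tau;\MM)$, so $(I-P_{L'})\Gamma^*g_{h,\bar\theta}\to0$ uniformly. The Cauchy--Schwarz inequality in $\bar\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ap}]
Let $\Gamma^\xi$ be the operator $\Gamma$ with $\mathsf c_a$ replaced by $e^{i\xi\theta_a}\mathsf c_a$. Then
\[
S(t)\mathsf M_\xi=e^{i\xi t}\mathsf M_\xi S(t),\qquad(\Gamma\mathsf M_\xi\phi)(t)=e^{i\xi t}(\Gamma^\xi\phi)(t).
\]
For $k\ge1$, conjugate $T_k(\omega)$ by $\mathsf M_{\omega/k}$ in all $\LL$-factors. The result $\widetilde T_k(\omega)$ is the operator $T_k(0)$ with $\Gamma$ replaced by $\Gamma^{\omega/k}$. Since $\sum\|\mathsf c_a\|<\infty$, it is almost periodic in $\omega$ in the operator norm. Hence $\alpha_\infty$ is almost periodic. An atom at $0$ does not contribute to $\Gamma$. If there is at most one other atom, then $\Gamma^\xi$ is a unimodular multiple of $\Gamma$, and $\alpha_\infty$ is constant.

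\emph{Lower bound.} Fix $k\ge1$ and $\eps>0$. The family $\widetilde T_k(\omega)$ is precompact. So there are $L$ and finitely many unit vectors in $\UU\otimes\HH_L^{\wedge(m-1-k)}\otimes\LL^{\wedge k}$ such that, for each $\omega$, one of them satisfies $|\widetilde T_k(\omega)\eta|^2\ge\|T_k(\omega)\|^2-\eps$. Take $L'$ from Lemma \ref{lem:decouple}. Since $\mathsf M_\xi\to0$ weakly, the distance from $(I\otimes\mathsf M_{\omega/k}^{\wedge k})\eta$ to $\UU_k(L,L')$ tends to zero as $|\omega|\to\infty$. Thus
\[
\|W_0(\omega)\|^2\ge\|T_k(\omega)\|^2-2\eps-o(1).
\]

\emph{Upper bound.} Fix $\eps>0$ and an integer $\ell\ge(m-1)/\eps^2$. Choose $L_0<\dots<L_\ell$ so that Lemma \ref{lem:decouple} holds for each pair $(L_i,L_{i+1})$. For a unit vector $\eta$, let $\eta^{(i)}$ be its projection onto $\bigoplus_k\UU_k(L_i,L_{i+1})$. An exterior product of $m-1$ Fourier basis vectors has frequencies in at most $m-1$ of the ranges $L_i<|j|\le L_{i+1}$. Hence $\sum_i|\eta-\eta^{(i)}|^2\le m-1$, and $|\eta-\eta^{(i)}|\le\eps$ for some $i$. By the Riemann--Lebesgue lemma, $T_0(\omega)\to0$ on the finite-dimensional space $\UU\otimes\HH_{L_\ell}^{\wedge(m-1)}$. Therefore
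\[
\|W_0(\omega)\|\le\bigl(\alpha_\infty(\omega)^2+\eps+o(1)\bigr)^{1/2}+c\eps,
\]
with $c=\sup_\omega\|W_0(\omega)\|$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Counterexamples}

\begin{proposition}\label{pr:counter}
Let $n=1$, $m=2$, $\tau=1$, $\widetilde A=0$, $\widetilde B=1$, $\nu=0$ and $\mathsf c=\delta_{-1}+\eps\rho$, where $\eps>0$ is sufficiently small.
\begin{enumerate}
\item[1)] If $\rho=\delta_{-1/2}$, then $\alpha(\omega)$ has no limit as $\omega\to\infty$.
\item[2)] If $\rho$ is the middle-thirds Cantor measure on $[-1,0]$, then $\alpha$ is not asymptotically almost periodic.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $G(1)$ has rank one, so $A^{[\wedge2]}$ has empty spectrum and $W=W_0$. For $f\in\LL$, the formula for $W_0$ gives $W(i\omega)\mathsf M_\omega f=\mathsf M_\omega Df-X_\omega f$. Here $D$ and $X_\omega$ are the integral operators on $\LL$ with kernels
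\[
D(\theta,s)=\mathbf 1[s>\theta]\,\mathsf c([\theta-s,0]),\qquad X_\omega(\theta,s)=\int_{\sigma<\theta+s}e^{i\omega\sigma}d\mathsf c(\sigma).
\]
The operator $D$ is compact and $\|D\|\le\eps$. By Helly's theorem, the operators $X_\omega$ form a precompact set in the Hilbert--Schmidt norm. Hence $\|X_\omega^*\mathsf M_\omega D\|\to0$, and
\begin{equation}\label{eq:two}
\|X_\omega\|^2-o(1)\le\alpha(\omega)^2\le\|X_\omega\|^2+\eps^2+o(1).
\end{equation}
Write $X_\omega=e^{-i\omega}X+\eps X_\omega'$, where $X$ has the kernel $\mathbf 1[\theta+s>-1]$ and $X_\omega'$ corresponds to $\rho$. The positive unit vector $f_0(\theta)=\sqrt2\cos(\pi\theta/2)$ satisfies $Xf_0=\frac2\pi f_0$, so $\|X\|=\frac2\pi$. Put $\gamma=\langle X_0'f_0,f_0\rangle>0$.

In case 1), we have $\|X_\omega\|\ge\frac2\pi+\eps\gamma$ for $\omega\in4\pi\mathbb Z$. For $\omega\in2\pi+4\pi\mathbb Z$, the kernel of $X_\omega=X-\eps X_0'$ lies between $0$ and that of $X$, so $\|X_\omega\|\le\frac2\pi$. For small $\eps$, \eqref{eq:two} excludes a limit.

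In case 2), the measure $\rho$ has no atoms. By Wiener's lemma and dominated convergence, the squared Hilbert--Schmidt norm of $X_\omega'$ has mean value zero. By \eqref{eq:two}, the set
\[
\Omega=\{\omega>0:\alpha(\omega)^2>4\pi^{-2}+2\eps^2\}
\]
has density zero. On the other hand, $\int e^{i\omega\sigma}d\rho=e^{-i\omega/2}\prod_{j\ge1}\cos(3^{-j}\omega)$. At every point $\omega_l=2\pi3^l$ with $l\ge0$, this equals
\[
\gamma_0=-\prod_{j\ge1}\cos(2\pi3^{-j})>0.
\]
By self-similarity, $\int_Ie^{i\omega_l\sigma}d\rho=\gamma_0\rho(I)$ for each interval $I$ of generation $l$ in the Cantor construction. So $X_{\omega_l}'\to\gamma_0X_0'$, and $\limsup\alpha\ge\frac2\pi+\eps\gamma_0\gamma$. For small $\eps$, the square of this number exceeds the level defining $\Omega$. An asymptotically almost periodic function exceeds any level below its upper limit on a set of positive lower density. Hence $\alpha$ is not such a function.
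\end{proof}

\appendix

\section{Approximation by eigenvectors}\label{sec:app}
The following lemma is a special case of classical completeness theorems for retarded equations \cite{Man}. We include a short proof.

\begin{lemma}\label{lem:complete}
Let $\kappa\in\RR$ and $A_\sharp\phi=(-\kappa\phi(0)+\phi(-\tau),\phi')$ on $\DD$. The closed linear span of the eigenvectors of $A_\sharp$ contains $(v,0)$ for every $v\in\CC^n$.
\end{lemma}

\begin{proof}
We may assume that $n=1$. The eigenvectors are $(1,e^{p\theta})$, where $p$ is a zero of $\chi(p)=p+\kappa-e^{-p\tau}$. All zeros are simple: a multiple zero would satisfy $e^{-p\tau}=p+\kappa=-1/\tau$ with real $p$.

Suppose that a bounded linear functional, given by $y\in\CC$ and $g\in\LL$, annihilates all eigenvectors. Then $h(p)=y+\int_{-\tau}^0g(\theta)e^{p\theta}d\theta$ vanishes at the zeros of $\chi$. An entire quotient of two functions of exponential type has exponential type \cite{Lev}, so this holds for $h/\chi$. Since $|h(p)|\le c\max\{1,e^{-\tau\re p}\}$, the quotient is bounded on both coordinate axes and tends to zero as $p\to+\infty$. By the Phragm\'en--Lindel\"of principle in the four quadrants and by Liouville's theorem, $h\equiv0$. Hence $y=\lim_{p\to+\infty}h(p)=0$, and the functional annihilates $(1,0)$.
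\end{proof}

\begin{thebibliography}{99}
\bibitem{AKCF} M. Abate, C. Klett, S. Coogan and E. Feron, Lyapunov differential equation hierarchy and polynomial Lyapunov functions for switched linear systems. arXiv:1906.04810.
\bibitem{AP} A. A. Ahmadi and P. A. Parrilo, Sum of squares certificates for stability of planar, homogeneous, and switched systems. arXiv:1801.00070.
\bibitem{A} M. Anikushin, Spectral comparison of compound cocycles generated by delay equations in Hilbert spaces. arXiv:2302.02537.
\bibitem{AFreq} M. Anikushin, Frequency theorem and inertial manifolds for neutral delay equations. \emph{J. Evol. Equ.} 23 (2023).
\bibitem{AVar} M. Anikushin, Variational description of uniform Lyapunov exponents via adapted metrics on exterior products. \emph{Nonlinear Differ. Equ. Appl.}
\bibitem{ABen} M. Anikushin, On the Bendixson criterion for attractors of dynamical systems in metric spaces. arXiv:2611.10918.
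\bibitem{AR1} M. Anikushin and A. Romanov, Frequency conditions for the global stability of nonlinear delay equations with several equilibria. arXiv:2306.04716.
\bibitem{AR2} M. Anikushin and A. Romanov, Quadratic Bendixson criterion for delay systems: a numerical implementation. arXiv:2611.12972.
\bibitem{Bar} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, Part I. \emph{Comm. Pure Appl. Math.} 14 (1961).
\bibitem{BZ} A. I. Barkin and A. L. Zelentsovskii, The criterion of absolute stability for nonlinear control systems. \emph{Autom. Remote Control} 42 (1981), 853--857.
\bibitem{BN} V. D. Blondel and Yu. Nesterov, Computationally efficient approximations of the joint spectral radius. \emph{SIAM J. Matrix Anal. Appl.} 27 (2005).
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
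\bibitem{HMS} I. Haidar, P. Mason and M. Sigalotti, Converse Lyapunov--Krasovskii theorems for uncertain retarded differential equations. \emph{Automatica} 62 (2015).
\bibitem{HS} F. Hante and M. Sigalotti, Converse Lyapunov theorems for switched systems in Banach and Hilbert spaces. arXiv:1006.1749.
\bibitem{Lev} B. Ya. Levin, \emph{Lectures on Entire Functions}. American Mathematical Society, 1996.
\bibitem{MPN} J. Mallet-Paret and R. D. Nussbaum, Tensor products, positive linear operators, and delay-differential equations. \emph{J. Dynam. Differential Equations} 25 (2013).
\bibitem{Man} A. Manitius, Completeness and $F$-completeness of eigenfunctions associated with retarded functional differential equations. \emph{J. Differential Equations} 35 (1980).
\bibitem{MBC} P. Mason, U. Boscain and Y. Chitour, Common polynomial Lyapunov functions for linear switched systems. \emph{SIAM J. Control Optim.} 45 (2006). Numbering as in arXiv:math/0403209.
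\bibitem{MP} A. P. Molchanov and E. S. Pyatnitskii, Lyapunov functions that specify necessary and sufficient conditions for absolute stability of nonlinear nonstationary control systems, I--III. \emph{Avtomat. i Telemekh.} (1986), nos.\ 3--5.
\bibitem{PJ} P. A. Parrilo and A. Jadbabaie, Approximation of the joint spectral radius using sum of squares. \emph{Linear Algebra Appl.} 428 (2008).
\bibitem{Sch} C. W. Scherer, LPV control and full block multipliers. \emph{Automatica} 37 (2001).
\bibitem{Wil} J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation. \emph{IEEE Trans. Automat. Control} 16 (1971).
\end{thebibliography}

\end{document}
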